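\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\iso}{\buildrel{\sim}\over{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of overrings]{On the growth of overrings of Sklyanin and Weyl algebras}
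\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graded overring of a three-dimensional Sklyanin algebra $S$, infinite over its center $k[g]$, either lies in $S[g^{-1}]$ or contains a free algebra on two generators. We also prove that a finitely generated overring of the first Weyl algebra has Gelfand-Kirillov dimension $2$ or $3$ unless it contains such a free algebra, and we classify the overrings of dimension $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overrings.}
Throughout, $k$ is an algebraically closed field, algebras are $k$-algebras, and modules are right modules unless stated otherwise. A \emph{free subalgebra} always means a free associative $k$-algebra on two generators.

Let $A$ be a noetherian domain with skew field of fractions $D$. An \emph{overring} of $A$ is an algebra $B$ with $A\subset B\subset D$. In the graded setting one uses instead the graded quotient ring $Q_{gr}$, obtained by inverting the nonzero homogeneous elements. If $A$ is commutative, all its overrings have the same Gelfand-Kirillov dimension. For noncommutative $A$ the dimension can jump, and the problem is to determine which values it takes. We solve this problem for the two basic noncommutative planes.

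\subsection{The Weyl algebra.}\label{intro.weyl}
Let $k$ have characteristic $0$, and let
$$W=k\langle x,\partial\rangle/(\partial x-x\partial-1)$$
be the first Weyl algebra. Three kinds of overrings of $W$ have long been known. For nonzero $f\in k[x]$, the ring $W[f^{-1}]$ of differential operators on an open subset of the line has Gelfand-Kirillov dimension $2$. The algebra generated by $W$, $x^{-1}$ and $\partial^{-1}$ has dimension $3$ (see \cite[Chapter 4]{kl}). Finally, Makar-Limanov \cite{ml1} discovered that the skew field of fractions of $W$ contains a free subalgebra; see also \cite{ml2}.

Free subalgebras have since been found in many other skew fields (see {\it e.g.} \cite{br}). In such results one is free to choose which elements to invert, whereas in a given overring one is not.

\subsection{Sklyanin algebras.}\label{intro.skl}
Now let $k$ have any characteristic. Given an elliptic curve $E$, an ample line bundle $\cM$ on $E$ and an automorphism $\tau$ of $E$, set
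$$B(E,\cM,\tau)=\bigoplus_{n\geq 0}H^0(E,\cM_n),\qquad \cM_n=\cM\otimes\tau^*\cM\otimes\cdots\otimes(\tau^{n-1})^*\cM .$$
With the product $a\cdot b=a\otimes(\tau^n)^*b$, for $a$ of degree $n$, this is a noetherian domain \cite{av}.

A Sklyanin algebra is an algebra
$$S=k\langle x_0,x_1,x_2\rangle/(ax_ix_{i+1}+bx_{i+1}x_i+cx_{i+2}^2,\ i\in\bZ/3)$$
whose parameters correspond to an elliptic curve $E$ with a translation $\sigma$. By \cite{atv1}, \cite{atv2}, it is a noetherian domain of global dimension $3$ with Hilbert series $(1-t)^{-3}$. It has a central element $g\in S_3$ such that $S/gS\cong B(E,\cL,\sigma)$, where $\deg\cL=3$. \emph{We always assume that $\sigma$ has infinite order.} The algebra
$$S^\circ=S[g^{-1}]_0$$
plays the role of the ring of functions on the complement of $E$ in a noncommutative projective plane. It is a simple hereditary noetherian domain (\cite[\S 7]{atv2}, \cite{rss1}, \cite{rss2}).

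More generally, an \emph{elliptic algebra} is a connected graded domain $T$ with a central element $g\in T_1$ such that $T/gT\cong B(E,\cM,\tau)$, where $\deg\cM\geq 2$ and $\tau$ has infinite order. It is noetherian and generated in degree $1$ (see \cite[\S 2]{rss2}). We set $T^\circ=T[g^{-1}]_0$. The Veronese ring $T=S^{(3)}$ is an example, with $T^\circ=S^\circ$.

Overrings of elliptic algebras were studied by Rogalski, Sierra and Stafford \cite{rss2} in connection with minimal models of noncommutative surfaces. Let $T=S^{(3)}$, and let $T_{(g)}$ be obtained by inverting the homogeneous elements outside $gT$. They proved that a finitely generated connected graded algebra $R$ with $T\subsetneq R\subset T_{(g)}$ is never noetherian, and that
\begin{equation}\label{rssbound}
\GK R\geq 4
\end{equation}
(see \cite[\S 9]{rss2}). To our knowledge, (\ref{rssbound}) is the best bound in the literature. It leaves open whether $\GK R$ can be finite.

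\subsection{Main results.}
Our first theorem shows that it cannot.

\begin{Th}\label{mainskl}
Let $S$ be a Sklyanin algebra as in \S\ref{intro.skl}.
\begin{itemize}
\item[(i)] Every overring of $S^\circ$ other than $S^\circ$ contains a free subalgebra.
\item[(ii)] Let $R$ be a graded algebra with $S\subset R\subset Q_{gr}(S)$. Then either $R\subset S[g^{-1}]$ and $\GK R=3$, or $R$ contains a free subalgebra on two homogeneous generators and $\GK R=\infty$. The same holds with $S^{(3)}$ in place of $S$.
\end{itemize}
\end{Th}

Since $T_{(g)}\cap T[g^{-1}]=T$, every algebra $R$ in (\ref{rssbound}) has exponential growth. For other elliptic algebras we obtain an analogue of the Tits alternative.

\begin{Th}\label{mainell}
Let $T$ be an elliptic algebra such that $T^\circ$ is simple and hereditary, and let $R$ be a finitely generated graded algebra with $T\subset R\subset Q_{gr}(T)$. Then either $R$ contains a free subalgebra on two homogeneous generators, or $\GK R$ is a finite integer.
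\end{Th}

For the Weyl algebra, the three kinds of growth recalled in \S\ref{intro.weyl} are the only ones.

\begin{Th}\label{mainweyl}
Assume that $k$ has characteristic $0$, and let $B$ be a finitely generated overring of $W$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $\GK B=2$. In this case an automorphism of $W$ carries $B$ to $W[f^{-1}]$, for some nonzero $f\in k[x]$.
\item[(ii)] $\GK B=3$.
\item[(iii)] $B$ contains a free subalgebra.
\end{itemize}
\end{Th}

In particular, intermediate growth and non-integral dimension do not occur among these overrings. As an application, we determine the elements of $W$ whose powers form an Ore set (Corollary \ref{ore}).

\subsection{Plan of the proof.}
By a theorem of Goodearl \cite{go}, which is also used in \cite{rss2}, an overring $B$ of a hereditary noetherian domain $A$ is determined by the set $\Sigma$ of simple subquotients of $B/A$. We think of $\Sigma$ as the set of curves along which poles are allowed. Let $U\subset B$ be the bimodule of elements with at most simple poles, that is, the preimage of the socle of $B/A$. The graded algebra associated with the filtration of $B$ by powers of $U$ is the tensor algebra of $U/A$ over $A$.

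For the algebras considered here, $U/A$ is a sum of bimodules $M^\vee\otimes_kM$ with $M\in\Sigma$. Adjacent factors in its tensor powers contract to the finite-dimensional spaces $\Ext^1_A(M',M)$. Thus poles of higher order are indexed by paths in the Ext-quiver of $\Sigma$, and two cycles through one vertex give a free subalgebra. An estimate for the degrees of the lower order terms shows that in general $B$ grows like $n^2p(n)$, where $p(n)$ counts paths of length less than $n$ (Theorem \ref{general}).

It remains to examine the quiver. For $S^\circ$, a form of B\'ezout's theorem gives $1+\delta^2\geq 2$ loops at a curve of degree $\delta$. For $W$ the quiver is symmetric, and every vertex without loops is a twist of the polynomial module by an automorphism.

\subsection{Further directions.}
Our arguments use that $B$ contains $A$. We do not know whether an arbitrary finitely generated subalgebra of the Weyl or Sklyanin skew field must have finite Gelfand-Kirillov dimension or contain a free subalgebra. Nor do we treat elliptic algebras for which $T^\circ$ is not hereditary.

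\subsection{Plan of the paper.}
In \S\ref{Sreview} we recall the description of overrings of a hereditary domain. In \S\ref{Sreduction} we reduce the computation of their growth to counting paths. Theorems \ref{mainskl} and \ref{mainell} are proved in \S\ref{Selliptic}, and Theorem \ref{mainweyl} in \S\ref{Sweyl}.

\section{Review of overrings of hereditary domains}\label{Sreview}
In this section $A$ is a hereditary noetherian domain which is not a skew field, and $D$ is its skew field of fractions. The material is standard; see \cite[Chapter 5]{mr} and \cite{go}.

\subsection{Torsion modules.}
Finitely generated torsion $A$-modules have finite length. Finitely generated torsion-free modules are projective, so all torsion-free modules are flat. The functor
$$M\mapsto M^\vee=\Hom_A(M,D/A)=\Ext^1_A(M,A)$$
is an exact duality between right and left modules of finite length. In particular, if $M$ is simple then so is $M^\vee$, and $M$ embeds in $D/A$. Using a projective resolution of length one, we get
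\begin{equation}\label{tensorext}
M'\otimes_AM^\vee\iso\Ext^1_A(M,M').
\end{equation}

\begin{lm}\label{powers}
Let $U$ be an $A$-subbimodule of $D$ containing $A$, and set $U^0=A$. For every $j\geq 1$, multiplication induces isomorphisms
$$U^{j-1}\otimes_AU\iso U^j,\qquad (U/A)^{\otimes_Aj}\iso U^j/U^{j-1}.$$
\end{lm}

\begin{proof}
Both maps
$$U^{j-1}\otimes_AU\to D\otimes_AU\to D\otimes_AD=D$$
are injective, because $U$ and $D$ are flat. This gives the first isomorphism. For $j\geq 2$ it follows that
$$(U^{j-1}/U^{j-2})\otimes_A(U/A)\iso U^j/(U^{j-2}U+U^{j-1}A)=U^j/U^{j-1},$$
and the second isomorphism follows by induction.
\end{proof}

\subsection{Goodearl's theorem.}
Given a set $\Sigma$ of isomorphism classes of simple modules, let $A_\Sigma$ be the set of $d\in D$ such that all composition factors of $(dA+A)/A$ lie in $\Sigma$. This is an overring, since $(dd'A+dA+A)/(dA+A)$ is a quotient of $(d'A+A)/A$. Given an overring $B$, let $\Sigma(B)$ be the set of classes of simple subquotients of $B/A$.

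\begin{lm}[Goodearl]\label{goodearl}
For every overring $B$ we have $B=A_{\Sigma(B)}$, and $M\otimes_AB=0$ for all $M\in\Sigma(B)$.
\end{lm}

\begin{proof}
Lemma \ref{powers} with $U=B$ gives $B\otimes_AB\iso B$, so $(B/A)\otimes_AB=0$. Since $B$ is flat, the second assertion follows. The inclusion $B\subset A_{\Sigma(B)}$ is clear. Conversely, let $d\in A_{\Sigma(B)}$ and $L=dA+A$. Then $(L/A)\otimes_AB=0$. Hence $LB=B$ and $d\in B$.
\end{proof}

If $B$ is generated over $A$ by $d_1,\ldots,d_s$, then $\Sigma(B)$ is the set $\Sigma$ of composition factors of the modules $(d_iA+A)/A$, because $B\subset A_\Sigma$. In particular, $\Sigma(B)$ is then finite.

\section{Reduction of the main theorems to counting paths}\label{Sreduction}

\subsection{Admissible algebras.}
Let $A\neq k$ be an algebra generated by a finite-dimensional subspace $A_1$ containing $1$. Filter it by $A_0=k$ and $A_n=(A_1)^n$. For a simple module $M$ with a chosen generator $m$, set $F_nM=mA_n$; another generator changes this filtration by a bounded shift. We call $A$ \emph{admissible} if the following conditions hold.
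\begin{itemize}
\item[(a)] $A$ is a simple hereditary noetherian domain.
\item[(b)] $\gr A$ is a domain, and $\dim A_n/A_{n-1}=O(n)$.
\item[(c)] Every nonzero $b\in A$ acts on every simple module $M$ with finite-dimensional kernel and cokernel. Moreover, there is a constant $c=c(M,b)$ such that
$$F_nM\cap Mb\subset (F_{n+c}M)\,b\qquad\text{for all } n.$$
\end{itemize}

For the rest of this section $A$ is admissible. By (b), the degree function of the filtration extends to a homomorphism $\deg\colon D^*\to\bZ$, and $A\ne D$. A simple module $M$ is infinite-dimensional by (a), so its filtration is strictly increasing. It is also a quotient of $A/bA$ for some $b\neq0$. Hence
\begin{equation}\label{linear}
n\leq\dim F_nM\leq\dim A_n-\dim A_{n-\deg b}=O(n).
\end{equation}
The same estimate holds for simple left modules.

The skew field $\End_A(M)$ embeds in the kernel of $b$ on $M$. It is finite-dimensional by (c), so it equals $k$. For simple $M$ and $M'$, the space $M'\otimes_AM^\vee$ is a quotient of $M'/M'b'$ for some $b'\neq 0$. Thus $\Ext^1_A(M,M')$ is finite-dimensional by (\ref{tensorext}).

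\subsection{The quiver of an overring.}
Let $\Sigma=\{M_1,\ldots,M_s\}$ be a nonempty finite set of pairwise non-isomorphic simple modules. Let $Q_\Sigma$ be the quiver with vertices $1,\ldots,s$ and with
$$\dim M_i\otimes_AM_j^\vee=\dim\Ext^1_A(M_j,M_i)$$
arrows from $i$ to $j$. Let $p(n)$ be the number of paths in $Q_\Sigma$ of length less than $n$, including those of length $0$.

We say that $Q_\Sigma$ has \emph{intersecting cycles} if, for some vertex $i$, there are two different paths of positive length from $i$ to $i$ that do not visit $i$ in between. If there are no intersecting cycles, every strongly connected component is an oriented cycle or a vertex without loops. In that case let $\nu(\Sigma)$ be the largest number of these cycles met by a single path. Up to finitely many choices, a path is determined by the number of turns it makes around each cycle. So $p(n)$ lies between two positive multiples of $n^{\nu(\Sigma)}$. This is Ufnarovskij's growth criterion \cite{uf}.

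\begin{Th}\label{general}
The algebra $A_\Sigma$ is generated by a finite-dimensional subspace $V\ni 1$ such that, for some positive integer $C$ and all $n\geq1$,
\begin{equation}\label{growth}
\dim V^n\leq Cn^2p(n),\qquad \dim V^{Cn}\geq n^2p(n).
\end{equation}
If $Q_\Sigma$ has intersecting cycles, then $A_\Sigma$ contains a free subalgebra. Otherwise $\GK A_\Sigma=2+\nu(\Sigma)$.
\end{Th}

The proof occupies the rest of this section.

\subsection{A basis of $A_\Sigma$.}
Define $U\subset D$ by the condition that $U/A$ is the sum of all submodules of $D/A$ isomorphic to one of the $M_i$. This is a subbimodule. Since $\End_A(M_i)=k$, evaluation gives an isomorphism of bimodules
\begin{equation}\label{socle}
\bigoplus_i M_i^\vee\otimes_kM_i\iso U/A .
\end{equation}
The overring $\bigcup_jU^j$ lies in $A_\Sigma$, and every $M_i$ occurs in $U/A$. By Lemma \ref{goodearl} we have $\bigcup_jU^j=A_\Sigma$.

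Choose nonzero $m_i\in M_i$ and $f_i\in M_i^\vee$, and let $u_i\in U$ lift $f_i\otimes m_i$. Then $U=A+\sum_iAu_iA$, so
$$V=A_1+\sum_iku_i$$
generates $A_\Sigma$. Let $I_i$ be the right ideal annihilating $m_i$, and let $J_i$ be the left ideal annihilating $f_i$. We have
\begin{equation}\label{cancel}
u_iI_i\subset A,\qquad J_iu_i\subset A,\qquad M_i\otimes_AM_j^\vee=A/(I_i+J_j).
\end{equation}

Given a subspace $H\subset A$, we can choose a subset $X\subset A$ such that, for every $n$, the set $X\cap A_n$ maps bijectively to a basis of the image of $A_n$ in $A/H$. If $1\notin H$ we take $1\in X$. Fix such subsets $X_i$, $Y_i$, $Z_{ij}$ for $H=J_i$, $I_i$, $I_i+J_j$ respectively. We identify $Z_{ij}$ with the set of arrows from $i$ to $j$. A \emph{normal monomial} is an expression
\begin{equation}\label{normal}
\alpha\,u_{i_0}z_1u_{i_1}\cdots z_lu_{i_l}\,\beta,\qquad l\geq0,\quad\alpha\in X_{i_0},\quad z_r\in Z_{i_{r-1}i_r},\quad\beta\in Y_{i_l}.
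\end{equation}
It is specified by a path in $Q_\Sigma$ together with $\alpha$ and $\beta$.

\begin{lm}\label{basis}
The normal monomials form a basis of $A_\Sigma/A$.
\end{lm}

\begin{proof}
By Lemma \ref{powers} and (\ref{socle}), the space $U^{l+1}/U^l$ is identified with
$$\bigoplus_{i_0,\ldots,i_l}M_{i_0}^\vee\otimes_k(M_{i_0}\otimes_AM_{i_1}^\vee)\otimes_k\cdots\otimes_k(M_{i_{l-1}}\otimes_AM_{i_l}^\vee)\otimes_kM_{i_l}.$$
Under this identification the monomials (\ref{normal}) with a given $l$ become the tensor products of the chosen bases.
\end{proof}

\subsection{Bounding the lower order terms.}
Lemma \ref{basis} gives a lower bound for the growth. For the upper bound we must control the degrees that appear when a product is rewritten in this basis. This is where the last part of (c) is needed.

\begin{lm}\label{strict}
There is a constant $c$ such that every nonzero $a\in I_i+J_j$ can be written as $a=a'+a''$, with $a'\in I_i$ and $a''\in J_j$ of degree at most $\deg a+c$.
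\end{lm}

\begin{proof}
Fix $i,j$ and a nonzero $b\in J_j$. The space $A/(I_i+Ab)=M_i/M_ib$ is finite-dimensional. Hence $I_i+J_j=I_i+Ab+H$ for a finite-dimensional subspace $H\subset J_j$. Given $a$, choose $h\in H$ with $m_i(a-h)\in M_ib$. By (c), we have $m_i(a-h)=m_ieb$ for some $e\in A$ with $\deg e\leq\deg a+c'$, where $c'$ does not depend on $a$. Set $a''=h+eb$ and $a'=a-a''$.
\end{proof}

Enlarge $c$ so that it is a positive integer with $\deg u_i\leq c$ for all $i$. By a \emph{monomial} we mean an expression
$$a_0u_{i_1}a_1\cdots u_{i_j}a_j,\qquad j\geq0,\quad 0\neq a_r\in A.$$
Its \emph{weight} is $2cj+\sum_r\deg a_r$.

\begin{lm}\label{rewrite}
A monomial of weight at most $n$ is a linear combination of elements of $A_n$ and of normal monomials of weight at most $n$.
\end{lm}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Consider an inner coefficient $a_r$, standing between $u_i$ and $u_{i'}$. By the choice of $Z_{ii'}$ and Lemma \ref{strict}, we can write
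$$a_r=z+a'+a''.$$
Here $z$ is a linear combination of elements of $Z_{ii'}$ of degree at most $\deg a_r$, while $a'\in I_i$ and $a''\in J_{i'}$ have degree at most $\deg a_r+c$. By (\ref{cancel}), the elements $u_ia'$ and $a''u_{i'}$ lie in $A$, and their degrees are at most $\deg a_r+2c$. Thus the terms containing $a'$ or $a''$ are zero or are monomials of weight at most $n$ with $j-1$ factors $u$. The induction hypothesis applies to them. Hence we may replace the inner coefficients, one after another, by elements of the sets $Z_{ii'}$ without increasing the weight.

Next, $a_0$ is a linear combination of elements of $X_{i_1}$ and of an element $a''\in J_{i_1}$, all of degree at most $\deg a_0$. Since $a''u_{i_1}\in A$, the term containing $a''$ is again covered by the induction hypothesis. The coefficient $a_j$ is treated in the same way, using $Y_{i_j}$ and $I_{i_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{general}.}
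The space $V^n$ is spanned by monomials of weight at most $2cn$. A normal monomial (\ref{normal}) of weight at most $2cn$ has $l<n$ and $\alpha,\beta\in A_{2cn}$. By (\ref{linear}) there are $O(n^2p(n))$ of these. Also $\dim A_{2cn}=O(n^2)$. So Lemma \ref{rewrite} gives the first inequality in (\ref{growth}).

By (\ref{linear}) there are at least $n^2p(n)$ normal monomials with $l<n$ and $\alpha,\beta\in A_n$. Since the sets $Z_{ij}$ are finite, they all lie in $V^{Cn}$ for a suitable $C$. So Lemma \ref{basis} gives the second inequality. The formula for $\GK A_\Sigma$ follows.

Finally, let $\gamma_1\neq\gamma_2$ be paths of positive length from $i$ to $i$ that do not visit $i$ in between. For a path $\gamma$ with vertices $i=i_0,i_1,\ldots,i_l=i$ and arrows $z_1,\ldots,z_l$, set
$$w_\gamma=u_{i_0}z_1u_{i_1}\cdots u_{i_{l-1}}z_l.$$
A word in $w_{\gamma_1}$ and $w_{\gamma_2}$, multiplied on the right by $u_i$, is the normal monomial attached to the concatenated path, with $\alpha=\beta=1$. The word can be recovered by cutting this path at its visits to $i$. By Lemma \ref{basis}, different words are therefore linearly independent. Thus $w_{\gamma_1}$ and $w_{\gamma_2}$ generate a free subalgebra. \qed

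\section{Overrings of elliptic algebras}\label{Selliptic}

\subsection{Admissibility.}
The hypothesis that $\tau$ has infinite order enters through the following observation.

\begin{lm}\label{tail}
Let $\Lambda=B(E,\cM,\tau)$, where $\tau$ has infinite order, and let $N$ be the quotient of $\Lambda$ by a nonzero graded right ideal. Then $\dim N_n$ is bounded. For every nonzero $b\in\Lambda_d$, the map $N_n\to N_{n+d}$ given by multiplication by $b$ is bijective for $n\gg0$.
\end{lm}

\begin{proof}
The first assertion holds because $\Lambda$ is a domain and $\dim\Lambda_n=n\deg\cM$ for $n\geq1$. By the theorem of Artin and Van den Bergh \cite{av}, the module $N$ agrees in large degrees with $\bigoplus_nH^0(E,\cF\otimes\cM_n)$ for a coherent sheaf $\cF$. Since $\dim N_n$ is bounded, $\cF$ has finite support. In degree $n$ the element $b$ acts as multiplication by the section $(\tau^n)^*b$. An automorphism of $E$ of infinite order is a translation, so all orbits of $\tau$ are infinite. Hence for $n\gg0$ this section has no zeros on the support of $\cF$.
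\end{proof}

\begin{pr}\label{elladm}
Let $T$ be an elliptic algebra such that $A=T^\circ$ is simple and hereditary. Then $A$ is admissible for the filtration $A_n=T_ng^{-n}$.
\end{pr}

\begin{proof}
We have $A_n=(A_1)^n$ and $\gr A\cong T/gT$. So (a) and (b) hold. Let $M$ be a simple module, and let $b\in A$ have degree $d$. By Lemma \ref{tail} applied to $\gr M$, multiplication by $b$ induces a bijection
$$M/F_nM\iso M/F_{n+d}M$$
for all $n\gg0$. Hence $b$ has finite-dimensional kernel and cokernel on $M$, and $F_{n+d}M\cap Mb=(F_nM)b$ for $n\gg0$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{mainell}.}\label{proofell}
The algebra $R^\circ=R[g^{-1}]_0$ is a finitely generated overring of $T^\circ$, and $R[g^{-1}]=R^\circ[g,g^{-1}]$. Central localization does not change the Gelfand-Kirillov dimension (\cite[Chapter 4]{kl}), so
$$\GK R=\GK R^\circ+1.$$
If $R^\circ=T^\circ$, this equals $3$. Otherwise $R^\circ=(T^\circ)_\Sigma$ for a nonempty finite set $\Sigma$, by Lemma \ref{goodearl}. By Proposition \ref{elladm} and Theorem \ref{general}, either $\GK R=3+\nu(\Sigma)$, or two elements $w_1,w_2\in R^\circ$ generate a free subalgebra.

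In the second case choose $N>0$ with $w_1g^N,w_2g^N\in R$. These are homogeneous elements of the same positive degree. Since $g$ is central, a homogeneous relation between them would be a relation between $w_1$ and $w_2$. So they generate a free subalgebra of $R$. \qed

\subsection{Self-extensions of simple $S^\circ$-modules.}
The next statement is an affine form of B\'ezout's theorem for noncommutative planes ({\it cf.} Mori and Smith \cite{ms}). The point to check is that removing $E$ does not change the Euler characteristic.

Set $\widetilde S=S[g^{-1}]$. Since $g\in S_1S_2=S_2S_1$, this ring is strongly graded: $\widetilde S_i\widetilde S_j=\widetilde S_{i+j}$. Hence taking the degree $0$ part is an equivalence from graded $\widetilde S$-modules to $S^\circ$-modules.

\begin{pr}\label{bezout}
For every simple $S^\circ$-module $M$ there is an integer $\delta\geq1$ such that
$$\dim\Ext^1_{S^\circ}(M,M)=1+\delta^2.$$
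\end{pr}

\begin{proof}
Let $\widetilde M=M\otimes_{S^\circ}\widetilde S$, and let $L\subset\widetilde M$ be the graded $S$-submodule generated by a nonzero element $m\in M$. Then $g$ acts injectively on $L$, and $L[g^{-1}]=\widetilde M$. A nonzero homogeneous element of least degree in the annihilator of $m$ is not divisible by $g$. So Lemma \ref{tail} applies to the module $N=L/Lg$ over $\Lambda=S/gS$.

Choose a finite graded free resolution $P_\bullet\to L$, and write
$$P_i=\bigoplus_jS(-d_{ij}),\qquad q(t)=\sum_{i,j}(-1)^it^{d_{ij}}.$$
The Hilbert series of $L$ is $q(t)/(1-t)^3$, and that of $N$ is $(1-t^3)q(t)/(1-t)^3$. The latter has bounded coefficients, so $q(1)=0$. Thus
$$\dim L_n=\delta n+\delta'\quad\text{for } n\gg0,\qquad\text{where }\delta=-q'(1).$$
We have $\delta\geq1$, because $M=\bigcup_nL_{3n}g^{-n}$ is infinite-dimensional.

Let $C(n)$ be the complex of degree $n$ homomorphisms from $P_\bullet$ to $L$. Its $i$-th term is $\bigoplus_jL_{n+d_{ij}}$. For $n\gg0$ its Euler characteristic is
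\begin{equation}\label{euler}
(\delta n+\delta')q(1)+\delta q'(1)=-\delta^2.
\end{equation}
Multiplication by $g$ gives injections $C(n-3)\to C(n)$. The direct limit of the complexes $C(3n)$ is the complex of degree $0$ homomorphisms from $P_\bullet[g^{-1}]$ to $\widetilde M$, which computes $\Ext^*_{S^\circ}(M,M)$.

We claim that the quotient $\overline C(n)=C(n)/C(n-3)$ is acyclic for $n\gg0$. This is the complex of degree $n$ homomorphisms from $\overline P_\bullet=P_\bullet/P_\bullet g$ to $N$. Since $\overline P_\bullet$ is a finite free resolution of the torsion $\Lambda$-module $N$, the complex $\overline P_\bullet\otimes_\Lambda Q_{gr}(\Lambda)$ is contractible. By Lemma \ref{tail}, nonzero homogeneous elements of $\Lambda$ act bijectively on
$$N_\infty=\prod_nN_n\Big/\bigoplus_nN_n,$$
so $N_\infty$ is a $Q_{gr}(\Lambda)$-module. Hence the complex
$$\Hom_\Lambda(\overline P_\bullet,N_\infty)=\prod_n\overline C(n)\Big/\bigoplus_n\overline C(n)$$
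is acyclic. This proves the claim.

It follows that $C(3n)$ computes $\Ext^*_{S^\circ}(M,M)$ for $n\gg0$. By Proposition \ref{elladm} the algebra $S^\circ$ is admissible, so $\Hom(M,M)=k$ and $\Ext^i(M,M)=0$ for $i\geq2$. The assertion now follows from (\ref{euler}).
\end{proof}

\subsection{Proof of Theorem \ref{mainskl}.}
Let $B\neq S^\circ$ be an overring of $S^\circ$, and pick $M\in\Sigma(B)$. By Lemma \ref{goodearl}, $B$ contains $(S^\circ)_{\{M\}}$. By Proposition \ref{bezout}, the quiver $Q_{\{M\}}$ has at least two loops. So (i) follows from Theorem \ref{general}.

For (ii), consider the overring $R^\circ=R[g^{-1}]_0$ of $S^\circ$. If $R^\circ=S^\circ$, then for every $n$
$$R_n\subset R_n\widetilde S_{-n}\widetilde S_n\subset S^\circ\widetilde S_n=\widetilde S_n.$$
Thus $S\subset R\subset S[g^{-1}]$ and $\GK R=3$. Otherwise $R^\circ$ contains a free subalgebra by (i). As in \S\ref{proofell}, multiplying its generators by a large power of $g$ gives a free subalgebra of $R$. The same argument applies to $S^{(3)}$. \qed

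\section{Overrings of the Weyl algebra}\label{Sweyl}
In this section $k$ has characteristic $0$. A \emph{coordinate system} is a pair $(x,\partial)$ of generators of $W$ with $\partial x-x\partial=1$. Any two coordinate systems differ by an automorphism of $W$. Each one defines a Bernstein filtration $W_n=(k+kx+k\partial)^n$, which is unchanged by linear changes of coordinates.

\subsection{Simple modules as connections.}\label{connections}
Let $M$ be a simple $W$-module. The cyclic module $\gr M$ over the polynomial ring $\gr W$ is annihilated by a nonzero form. After a generic linear change of coordinates, $x$ does not divide this form. Then $\gr M$, and hence $M$, is finitely generated over $k[x]$. The operator $\nabla(m)=-m\partial$ is a connection on $M$, so $M\cong k[x]^r$ is free. Lifting generators of $\gr M$, we see that $F_nM$ differs from the degree filtration on $k[x]^r$ by a bounded shift. In particular, $\dim F_nM=rn+O(1)$. We call $r$ the \emph{multiplicity} of $M$ in the given coordinate system.

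\begin{pr}\label{weyladm}
The algebra $W$ is admissible for the Bernstein filtration.
\end{pr}

\begin{proof}
Conditions (a) and (b) are well known \cite{mr}. Let us check (c).\footnote{The finiteness of the kernel and cokernel is due to McConnell and Robson \cite{mr2}.} A nonzero $b\in W$ acts on $M=k[x]^r$ by a matrix $\Phi$ of differential operators whose leading coefficient is a nonzero scalar matrix. So $\Phi$ is not a zero divisor among matrices over the Euclidean ring $k(x)[d/dx]$. By row and column operations,
$$\Phi=G_1\diag(L_1,\ldots,L_r)G_2,$$
where $G_1,G_2$ are invertible matrices over this ring and all $L_i$ are nonzero.

Define the degree of a vector in $k(x)^r$ to be the largest degree of its entries. Each of $G_1^{\pm1}$, $G_2^{\pm1}$ raises degrees by a bounded amount. Expanding the coefficients of $L_i$ at infinity, we find an integer $s_i$ and a nonzero polynomial $b_i$ such that
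$$L_i(x^n)=b_i(n)x^{n+s_i}+\text{terms of lower degree}.$$
Hence $\deg L_i(f)=\deg f+s_i$ whenever $\deg f$ is large. It follows that there is a constant $c$ such that
$$\deg(vb)\geq\deg v-c\qquad\text{for all } v\in M\text{ with }\deg v\geq c.$$
This gives the inclusion in (c), and shows that the kernel of $b$ is finite-dimensional. Finally, the codimension of $(F_nM)b$ in $F_{n+\deg b}M$ is bounded, so the cokernel is finite-dimensional as well.
\end{proof}

For modules of finite length, set $\chi(M,M')=\dim\Hom(M,M')-\dim\Ext^1(M,M')$. If $M$ and $M'$ are simple, choose $x$ as above for both of them. Then $\Hom(M,M')$ and $\Ext^1(M,M')$ are the kernel and cokernel of the connection on $H=\Hom_{k[x]}(M,M')$. Deligne's index formula (\cite[II.6.21]{de}) reads
\begin{equation}\label{index}
\chi(M,M')=\rk H-\irr_\infty H,
\end{equation}
where $\irr_\infty$ is the irregularity at infinity. A connection and its dual have the same rank and irregularity. Therefore, for simple modules,
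\begin{equation}\label{symmetry}
\dim\Ext^1(M,M')=\dim\Ext^1(M',M).
\end{equation}

\subsection{Simple modules without self-extensions.}
The following argument is a simple variant of the reduction of rigid connections due to Katz, Deligne and Arinkin (see \cite{ar}). It uses only automorphisms of $W$.

\begin{pr}\label{rigid}
Let $M$ be a simple $W$-module with $\Ext^1(M,M)=0$. Then $M\cong W/\partial W$ for some coordinate system $(x,\partial)$.
\end{pr}

\begin{proof}
Choose a coordinate system in which the multiplicity $r$ of $M$ is as small as possible. After a linear change we may assume that $M=k[x]^r$ as in \S\ref{connections}. Set $H=\End_{k[x]}(M)$ and $K=k((x^{-1}))$.

Let $\phi\in H\otimes K$ be horizontal. The functional $\psi\mapsto\Res_\infty\tr(\phi\psi)\,dx$ on $H$ vanishes on $\nabla H$, and $\nabla H=H$ by assumption. So $\phi$ has polynomial entries, and hence $\phi\in\End_W(M)=k$. Thus the connection $M\otimes K$ has only scalar endomorphisms.

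By the Levelt-Turrittin theorem \cite{le}, an indecomposable connection over $K$ is the tensor product of a unipotent connection and the direct image of a rank one connection over a finite extension of $K$. In our case the unipotent factor has rank one, so
$$M\otimes K\cong k((t^{-1})),\qquad t^r=x,\qquad\nabla=\frac{d}{dx}+h(t),$$
for some $h\in k((t^{-1}))$. Moreover,
\begin{equation}\label{irr}
\irr_\infty H=\sum_{\zeta^r=\eta^r=1}\max\Big(0,\ 1+\frac1r\deg_t\big(h(\zeta t)-h(\eta t)\big)\Big).
\end{equation}

Let $G_n\subset M$ be the subspace of elements of degree at most $n$ in $t$. Any two $k[[x^{-1}]]$-lattices in $M\otimes K$ are commensurable, so the filtrations $G_{rn}$ and $F_nM$ differ by a bounded shift. In particular, $\dim G_n=n+O(1)$ for $n\geq 0$. Set $e=\deg_th$. If $e>0$, then $\partial$ raises degrees by exactly $e$, and comparison with $F_nM$ gives $e\leq r$. Adding a multiple of $x$ to $\partial$ if necessary, we may assume that $e<r$. We claim that $e\leq0$.

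Suppose first that $e>0$ and that $e$ divides $r$. For a suitable $c\in k$, the element $x'=x-c\,\partial^{r/e}$ raises degrees by at most $r-1$, and so does $\partial$. Then the multiplicity of $M$ in the coordinate system $(x',\partial)$ is at most $r-1$. This contradicts the choice of $r$.

Suppose next that $e>0$ and that $e$ does not divide $r$. Write $r=d\rho$ and $e=d\epsilon$, where $\rho>\epsilon\geq2$ are coprime. There are $r(r-d)$ pairs $(\zeta,\eta)$ in (\ref{irr}) with $\zeta^e\neq\eta^e$, and each contributes $1+e/r$. Hence
$$\irr_\infty H\geq(r-d)(r+e)=r^2+d^2(\rho\epsilon-\rho-\epsilon)>r^2.$$
By (\ref{index}) this gives $\chi(M,M)<0$, whereas $\chi(M,M)=1$. This proves the claim.

Since $e\leq0$, the operator $\partial$ preserves the finite-dimensional spaces $G_n$, so it has an eigenvector in $M$. Thus $M$ is a quotient of the simple module $W/(\partial-c)W$ for some $c\in k$. It remains to replace $\partial$ by $\partial-c$.
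\end{proof}

\begin{cor}\label{noarrows}
Let $\Sigma=\{M_1,\ldots,M_s\}$, and assume that $Q_\Sigma$ has no arrows. Then in some coordinate system $W_\Sigma=W[f^{-1}]$, where $f\in k[x]$ is nonzero.
\end{cor}

\begin{proof}
By Proposition \ref{rigid} and the change $(x,\partial)\mapsto(\partial,-x)$, we may assume that $M_1=W/xW$. Let $i>1$. Both $\Hom(M_1,M_i)$ and $\Ext^1(M_1,M_i)$ vanish, so $x$ acts bijectively on $M_i$.

By Proposition \ref{rigid}, we can identify $M_i$ with a polynomial ring $k[y]$ on which $W$ acts by differential operators. So there are an integer $e$ and a nonzero polynomial $b$ such that, for all $n\geq 0$,
$$y^n\cdot x=b(n)y^{n+e}+\text{terms of lower degree}.$$
This operator has index $-e$, whence $e=0$. Therefore $1\in k[y]$ is an eigenvector of $x$, and $M_i\cong W/(x-c_i)W$ for some $c_i\in k$.

Set $c_1=0$ and $f=\prod_i(x-c_i)$. The composition factors of $f^{-1}W/W\cong W/fW$ are the $M_i$. So $W[f^{-1}]=W_\Sigma$ by Lemma \ref{goodearl}.
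\end{proof}

\subsection{Proof of Theorem \ref{mainweyl}.}
We may assume that $B\neq W$. Then $B=W_\Sigma$ for a nonempty finite set $\Sigma$, and Theorem \ref{general} applies by Proposition \ref{weyladm}. If $Q_\Sigma$ has intersecting cycles, we are in case (iii).

Suppose that it does not. By (\ref{symmetry}), the connected components of $Q_\Sigma$ are strongly connected. So a path meets at most one cycle, and $\nu(\Sigma)\leq1$. If $\nu(\Sigma)=1$, then $\GK B=3$. If $\nu(\Sigma)=0$, then $\GK B=2$ and $Q_\Sigma$ has no arrows, so Corollary \ref{noarrows} gives (i). \qed

\begin{rem}
By (\ref{symmetry}), the quiver has no intersecting cycles precisely when each connected component is a vertex without loops, a vertex with one loop, or two vertices without loops joined by one arrow in each direction. Inverting $x$ and $\partial$ gives a component of the last kind. Inverting $x-1$ as well produces two cycles through the vertex $W/\partial W$, and we recover Makar-Limanov's theorem \cite{ml1}.
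\end{rem}

\begin{cor}\label{ore}
The powers of a nonzero element $a\in W$ form a right Ore set if and only if $a\in k[x]$ for some coordinate system $(x,\partial)$.
\end{cor}

\begin{proof}
The condition is well known to be sufficient. Conversely, suppose that the powers of $a\notin k$ form a right Ore set. Set $B=W[a^{-1}]$ and $\Sigma=\Sigma(B)$. Then $\Sigma$ consists of the composition factors $M_i$ of $W/aW$; let $n_i$ be their multiplicities in a composition series.

By Lemma \ref{goodearl} we have $M_i\otimes_WB=0$, so $a$ acts locally nilpotently on $M_i$. Its kernel is finite-dimensional, so $M_i$ is an artinian $k[a]$-module. Since $M_i$ is infinite-dimensional, it is the direct sum of a finite-dimensional module and a positive number of copies of $k[a,a^{-1}]/k[a]$. Hence the index of $a$ on $M_i$ is positive:
$$0<\chi(W/aW,M_i)=n_i-\sum_jn_j\dim\Ext^1(M_j,M_i).$$
Thus $n_i>n_j$ whenever there is an arrow from $i$ to $j$. By (\ref{symmetry}), the quiver $Q_\Sigma$ has no arrows. By Corollary \ref{noarrows}, in suitable coordinates $a$ is a unit of $W[f^{-1}]$. Such a unit is a differential operator of order $0$, so $a\in k[x]$.
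\end{proof}

\end{document}
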